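\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathfrak H}
\newcommand{\gf}{\mathfrak f}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\gr}{\varrho}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator*{\slim}{s-lim}
\DeclareMathOperator{\Tr}{Tr}

\title{The adiabatic limit of non-equilibrium steady states\\
generated by a time-dependent coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

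\begin{document}
\maketitle

\begin{abstract}
A quantum well is connected to two semi-infinite leads by lowering two point
barriers at a rate $\alpha$. Cornean, Neidhardt and Zagrebnov showed that the
resulting steady state depends on $\alpha$ only through its bound state part, and
conjectured that the current oscillations carried by this part disappear as
$\alpha\searrow0$. We compute the adiabatic limit of the whole state for every
potential, including the levels which are born at the threshold of the continuous
spectrum during the switching. This proves the conjecture for all initial states
whose distribution function has a limit at the threshold, and in particular for the
thermal ones. We also show that a level born at the threshold is filled from
energies of order $\alpha^{2/3}$ according to a universal law. This gives the
asymptotics for arbitrary initial steady states, and shows that the conjecture fails
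if the hypothesis at the threshold is dropped.
\end{abstract}

\section{Introduction}

This paper determines what a quantum well contains after it has been connected very
slowly to two reservoirs of electrons. We use the model of Cornean, Neidhardt and
Zagrebnov \cite{CNZ}, which we first recall.

In $\HH=L^2(\R)$ consider the operator
\[
H=-\frac12\frac{d}{dx}\frac1{M(x)}\frac{d}{dx}+V(x).
\]
The functions $M>0$, $1/M$ and $V$ are real and bounded. We have $(M,V)=(m_a,v_a)$
on the left lead $(-\infty,a]$ and $(M,V)=(m_b,v_b)$ on the right lead $[b,\infty)$,
with constants $v_a\ge v_b$. The well is $\cI=(a,b)$. We measure energies from the
threshold, so that $v_b=0$ throughout.

Put $\gamma f=(f(a),f(b))$. For $g\ge0$, let $H_g=H+g\delta_a+g\delta_b$ be the
operator of the form
\[
\mathfrak h_g[f]=\int_\R\Big(\frac{|f'|^2}{2M}+V|f|^2\Big)dx+g|\gamma f|^2,
\qquad f\in W^{1,2}(\R).
\]
Dirichlet conditions at $a$ and $b$, which correspond to $g=\infty$, give the
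decoupled operator $H_D=H_a\oplus H_\cI\oplus H_b$.

\begin{defn}
A \emph{steady state} for $H_D$ is a bounded non-negative operator $\gr_D$ which
commutes with $H_D$.
\end{defn}

The local trace class condition included in the definition of \cite{CNZ} will not be
needed. The physical example is the thermal state
\begin{equation}\label{thermal}
\gr_D=\gf_a(H_a-\mu_a)\oplus\gf_\cI(H_\cI-\mu_\cI)\oplus\gf_b(H_b-\mu_b),
\end{equation}
where $\gf_a,\gf_\cI,\gf_b$ are continuous, non-negative and decreasing, and
$\mu_a,\mu_\cI,\mu_b$ are chemical potentials.

\begin{defn}\label{profile}
A \emph{switching profile} is a locally absolutely continuous function
$G:\R\to[0,\infty)$ which is monotone near $-\infty$ and near $+\infty$ and satisfies
\[
\int_{-\infty}^0\frac{ds}{1+G(s)}+\int_0^\infty G(s)\,ds<\infty .
\]
\end{defn}

Thus $G(-\infty)=\infty$ and $G(+\infty)=0$. The state $\gr_\alpha(t)$ evolves under
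$H_{G(\alpha t)}$ and equals $\gr_D$ at $t=-\infty$.

Let $\lambda_1<\dots<\lambda_N$ be the eigenvalues of $H$, with eigenprojections
$P_j$, and let $W_-$ be the incoming wave operator of the pair $\{H_D,H\}$. The main
theorem of \cite{CNZ} concerns $G(s)=e^{-s}$ and states for which
$(H_D+\tau)^4\gr_D$ is bounded, where $\tau=\|V\|_\infty+1$. It says that the time
average of $\gr_\alpha(t)$ converges to
\begin{equation}\label{ness}
\gr_\alpha=W_-\gr_DW_-^*+\sum_{j=1}^N r_{jj}(\alpha)P_j .
\end{equation}
The occupation numbers $r_{jj}(\alpha)$ are expressed through a time dependent
scattering operator and are not evaluated. Without the time average, the bound
states produce a persistent oscillating current. It is conjectured in \cite{CNZ} that
\begin{equation}\label{conj}
\lim_{\alpha\searrow0}\limsup_{t\to\infty}
\big|\Tr\{\gr_\alpha(t)P^d(H)[H,\chi]\}\big|=0,
\end{equation}
where $P^d(H)=\sum_jP_j$ and $\chi$ is a smoothed characteristic function of a lead.

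\subsection{The strategy}

Let $\xi_1<\xi_2<\dots$ be the eigenvalues of the closed well $H_\cI$, and let $K$ be
the number of those which are $\le v_b$. Then $K\le N\le K+2$. The first $K$ levels
of $H$ descend from levels of the closed well. Each remaining level is \emph{born at
the threshold}: it leaves the continuum at a finite coupling $g_j$, where $H_{g_j}$
has a threshold resonance $\zeta_j$. At that moment there is neither a spectral gap
nor an eigenprojection to follow, so the usual adiabatic theorems do not apply.

We trace each bound state backwards in time. An averaging argument shows that the
energy distribution \emph{above} the threshold is an adiabatic invariant in operator
norm, whatever happens at the threshold. Hence a level born at the threshold is
filled by electrons of vanishing kinetic energy. This suffices when $v_a>v_b$. When
$v_a=v_b$ we must also find from which lead these electrons come, and prove that two
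such levels are filled incoherently. For this we construct observables which are
almost conserved at low energy, and we localize the arrival times of the captured
waves.

\subsection{Outline of results}

The main result is Theorem \ref{main}. For the thermal state \eqref{thermal}, every
potential and every monotone switching profile, it gives
\[
\lim_{\alpha\searrow0}\gr_\alpha=W_-\gr_DW_-^*+\sum_{j=1}^Nn_jP_j
\]
in operator norm, where
\begin{equation}\label{occ}
n_j=\begin{cases}
\gf_\cI(\xi_j-\mu_\cI), & j\le K,\\
\gf_b(v_b-\mu_b), & j>K,\ v_a>v_b,\\
c_{j,a}^2\,\gf_a(v_a-\mu_a)+c_{j,b}^2\,\gf_b(v_b-\mu_b), & j>K,\ v_a=v_b.
\end{cases}
\end{equation}
The weights $c_{j,p}^2$ have sum one and are proportional to
$m_p^{-1/2}\zeta_j(p)^2$. The same operator is the weak limit of $\gr_\alpha(t)$ as
$\alpha\searrow0$ and $\alpha t\to\infty$, with no time average. The theorem covers
all steady states whose distribution function has a limit at $v_b$, all intermediate
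times, and non-monotone profiles. No genericity assumption is made. In particular,
$H$ may have a threshold resonance and $H_\cI$ may have an eigenvalue equal to $v_b$.

For profiles such as $e^{-s}$, Theorem \ref{law} identifies the captured wave in
norm. In an explicit energy unit of order $\alpha^{2/3}$, its energy has the density
$2\sqrt\lambda\exp(-\frac43\lambda^{3/2})$. Theorem \ref{current} then settles the
conjecture: \eqref{conj} holds under the threshold hypothesis, and there is a state
in the class considered in \cite{CNZ} for which it fails. Along the way we remove
the decay assumption on $\gr_D$ from \eqref{ness}. We also prove that the wave
operator $\Omega_-$ is unitary, a point left open in \cite{CNZ}.

Two questions are not answered here. We prove no rate of convergence. Also, when
$v_a=v_b$ and the leads have different occupations at the threshold, we exclude
profiles for which a level set $\{G=g_j\}$ has infinitely many components.

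\medskip
Let us comment on earlier work. Cornean, Duclos and Purice \cite{CDP} computed the
adiabatic limit for a slowly applied bias, assuming that the eigenvalues stay away
from the continuum. The closest result to \eqref{occ} is due to Cornean, Jensen and
Nenciu \cite{CJN}. In a lattice model with one bound state, they let the bias
\emph{jump} over its critical value. They take the adiabatic limit first, then shrink
the jump, and find that the occupation is the Fermi function at the threshold. They
pose the reverse order of limits, that is, a continuous passage through a threshold
resonance, as an open problem. We treat this passage in the model of \cite{CNZ}.
Passages through a threshold \emph{eigenvalue} are studied in \cite{PD,CJKN}, and
\cite{CJKN} also lists the resonant case as open. Numerical results on the
oscillations can be found in \cite{KSKG}.

The zero-range model behind Theorem \ref{law}, its solution by a contour integral and
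the resulting energy spectrum go back to Demkov's theory of electron detachment
\cite{Dem,DO}. Levels which only touch the threshold are discussed in the physical
literature in \cite{SP,Az}. Fedotov \cite{Fed}, and Sergeev and Fedotov \cite{SF},
obtained rigorous and much finer asymptotics for an explicitly solvable shrinking
square well. What Theorem \ref{law} adds is the reduction to Demkov's model, in norm
and up to infinite time, for a general well with two leads.

\medskip
The paper is organized as follows. Section \ref{s2} describes the spectrum at a fixed
coupling. Section \ref{s3} solves the Liouville equation. Section \ref{s4} contains
the main result, Section \ref{s5} the capture law, and Section \ref{s6} the
application to the current.

\section{Technical preliminaries}\label{s2}

Scalar products are linear in the second argument, and $\|\cdot\|_{\pm1}$ are the
norms of $W^{\pm1,2}(\R)$. For vectors, $o(1)$ refers to the norm and $\wto$ to weak
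convergence.

\subsection{The uncoupled system}

For $p\in\{a,b\}$ put $\omega_p=(2m_p)^{-1/2}$. On the lead $p$ we use the coordinate
$d(x)=|x-p|/\omega_p$, in which $H$ acts as $-\partial_d^2+v_p$. The lead $p$ is
called \emph{open} if $v_p=0$. We set $d_0=d$ on the open leads and $d_0=0$ elsewhere.

Let $h_0=-\partial_y^2$ be the Dirichlet Laplacian in $L^2(\R_+)$. It is diagonalized
by the unitary map
\[
(\cS\varphi)(y)=\pi^{-1/2}\int_0^\infty\lambda^{-1/4}\sin(\sqrt\lambda\,y)\,
\varphi(\lambda)\,d\lambda .
\]
Replacing the sine by the cosine gives another unitary map $\cC$. For $\beta>0$ define
\[
(D_\beta h)(x)=\omega_p^{-1/2}\beta^{1/4}h_p(\beta^{1/2}d(x))\quad
\text{on the lead }p,\qquad D_\beta h=0\quad\text{on }\cI .
\]
This is an isometry of $L^2(\R_+;\C^2)$ onto $\HH^{ac}(H_D)$, and
$H_DD_\beta=D_\beta(\beta h_0+\mathrm{diag}(v_a,v_b))$. Hence
$\Sigma\varphi=D_1(\cS[\varphi_p(\cdot+v_p)])_{p=a,b}$ is a spectral representation of
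the absolutely continuous part of $H_D$. In it a steady state acts as multiplication
by a bounded matrix function $\tilde\gr(\lambda)$, its \emph{distribution function}.
For $0<\lambda<v_a$ only the entry $bb$ is present. The normalized eigenfunctions
$e_k$ of $H_\cI$ belong to simple eigenvalues of $H_D$, so they are eigenvectors of
$\gr_D$.

\begin{defn}
The state $\gr_D$ has the \emph{threshold value} $\gr_0$ if
$\operatorname{ess\,lim}_{\lambda\searrow0}\tilde\gr(\lambda)=\gr_0$. A bounded family
$f_\alpha\in\HH$ is \emph{slow} if, for every $\eta>0$,
\[
f_\alpha-E_{H_D}([0,\eta])P^{ac}(H_D)f_\alpha\to0\qquad(\alpha\searrow0).
\]
\end{defn}

Thus $\gr_0$ is a number if $v_a>0$ and a $2\times2$ matrix if $v_a=0$. On a slow
family, $\gr_D$ acts as the constant $\gr_0$ up to $o(1)$.

\subsection{The coupled system}

Put $R_g=(H_g+\tau)^{-1}$, $R_D=(H_D+\tau)^{-1}$ and $\Gamma=\gamma R_0\gamma^*>0$.
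Krein's formula $R_g=R_0-gR_0\gamma^*(1+g\Gamma)^{-1}\gamma R_0$ shows that $R_g-R_D$
has finite rank and that
\begin{equation}\label{krein}
\begin{gathered}
\gamma R_g=(1+g\Gamma)^{-1}\gamma R_0,\qquad R_g'=-(\gamma R_g)^*\gamma R_g,\\
\|R_g-R_D\|\le C(1+g)^{-1},\qquad \|R_g'\|\le C(1+g)^{-2}.
\end{gathered}
\end{equation}
By the Kuroda--Birman theorem \cite{Y}, the wave operator
\[
W_-(g)=\slim_{t\to-\infty}e^{itH_g}e^{-itH_D}P^{ac}(H_D)
\]
exists and maps $\HH^{ac}(H_D)$ unitarily onto $\HH^{ac}(H_g)$.

A \emph{solution} of $H_gu=\lambda u$ is a continuous, not necessarily square
integrable, solution of the differential equation such that $u^{[1]}=u'/(2M)$ jumps by
$gu(p)$ at $p=a,b$. Looking at the right lead, we see that all eigenvalues of $H_g$ are
negative and simple. There is no singular continuous spectrum. Indeed, for
$\lambda>0$ the Jost solution at $+\infty$ carries a positive flux and the one at
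$-\infty$ a non-positive flux. Their Wronskian is therefore non-zero, and the Green
function has continuous boundary values. We write $\lambda_j(g)$, $\phi_j(g)$, $P_j(g)$
for the ordered eigenvalues, real normalized eigenfunctions and eigenprojections, and
omit the argument when $g=0$.

We call $g$ \emph{resonant} if $H_g\zeta=0$ has a bounded solution $\zeta\ne0$. Such a
solution is constant on the open leads, decays on a closed lead, and is determined by
$\zeta(b)\neq0$. We take it real and normalize it so that
\begin{equation}\label{cvec}
c=(c_a,c_b),\qquad c_p=\begin{cases}\omega_p^{1/2}\zeta(p),&p\text{ open},\\
0,&\text{otherwise},\end{cases}
\end{equation}
is a unit vector. By Green's identity, the vectors $\gamma\zeta$ belonging to different
resonant values are orthogonal. Hence there are at most two resonant values.

\begin{lem}\label{levels}
We have $K\le N\le K+2$. For $j\le N$ there is $g_j\in(0,\infty]$ such that
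$\lambda_j(g)$ exists exactly for $0\le g<g_j$. Moreover:
\begin{enumerate}
\item[(a)] If $j\le K$, then $g_j=\infty$, $\int_0^\infty\|P_j'(g)\|\,dg<\infty$, and
$P_j(g)\to|e_j\ra\la e_j|$ in norm as $g\to\infty$.
\item[(b)] The $g_j$ with $j>K$ are finite, distinct and resonant. Let $\zeta_j,c_j$ be
as in \eqref{cvec} and put $\kappa=\sqrt{-\lambda_j(g)}$. As $g\nearrow g_j$, with a
suitable sign of $\phi_j(g)$,
\begin{equation}\label{nearth}
\kappa=(1+o(1))\,|\gamma\zeta_j|^2(g_j-g),\qquad
\phi_j(g)=\sqrt{2\kappa}\,\zeta_je^{-\kappa d_0}+o(1).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
The min-max values of $H_g$ are continuous and non-decreasing in $g$, which defines
$g_j$. On $\ker\gamma$, which has codimension two, $\mathfrak h_g$ is the form of
$H_D$. This gives $N\le K+2$.

The functions $e_1,\dots,e_K$ are $\mathfrak h_g$-orthogonal, and
$\mathfrak h_g[e_k]=\xi_k$. If $\xi_K<0$, then $H_g$ has at least $K$ negative
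eigenvalues. Suppose $\xi_K=0$. Since $e_K$ is not an eigenfunction of $H_g$, there is
$f$ with $\mathfrak h_g(e_K,f)<0$, and we can make $f$ $\mathfrak h_g$-orthogonal to
$e_1,\dots,e_{K-1}$. Replacing $e_K$ by $e_K+\varepsilon f$ with small $\varepsilon>0$
gives the same conclusion. Hence $g_j=\infty$ for $j\le K$. Next, $\mathfrak h_g$ is
bounded below by its restriction to $[a,b]$, a Robin form whose eigenvalues increase
to the $\xi_k$ as $g\to\infty$. Therefore $g_j<\infty$ for $j>K$, and
$\lambda_j(g)\to\xi_j$ for $j\le K$.

(a) If $\xi_j<0$, the claim follows from \eqref{krein} and the Riesz formula. Let
$\xi_K=0$, $\theta=1/g$ and $\lambda_K(g)=-\kappa^2$. Then $\kappa$ is monotone in
$\theta$ and tends to zero with it. Normalize the eigenfunction $u$ by $u(b)=\theta$,
so that $u^{[1]}(b-)=-1-\omega_b\kappa\theta$. On $[a,b]$ the functions $u,u^{[1]}$ are
smooth in $(\kappa,\theta)$, and $u$ tends to a non-zero multiple $u_0$ of $e_K$. With
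$\kappa_p=\sqrt{v_p+\kappa^2}$, the condition at $a$ reads
$u(a)=\theta u^{[1]}(a+)/(1+\theta\omega_a\kappa_a)$. Green's identity gives
\[
\kappa^2\int_a^buu_0\,dx=\theta\big(1+u_0^{[1]}(a+)^2+o(1)\big),
\]
so $\theta\asymp\kappa^2$. On the lead $p$ we have
$u=\theta\,q_p(\kappa,\theta)e^{-\kappa_pd}$ with a Lipschitz function $q_p$. This
tail has norm $O(\theta\kappa^{-1/2})$, which tends to zero. The norm of its
differential is at most
\[
C\big(\kappa^{-1/2}d\theta+\theta\kappa^{-3/2}d\kappa\big)
\le C\big(\theta^{-1/4}d\theta+\kappa^{1/2}d\kappa\big).
\]
Thus $u$ tends to $u_0$ along a curve of finite length in $\HH$.

(b) Normalize the eigenfunction $u$ by $u(b)=1$. As $g\nearrow g_j$ we have
$\kappa\to0$, and $u$ converges locally uniformly to a bounded solution of
$H_{g_j}\zeta=0$. On an open lead, $u=u(p)e^{-\kappa d}$. Hence
$\|u\|^2=\sum_{p\text{ open}}\omega_pu(p)^2/(2\kappa)+O(1)$. This gives the second
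formula in \eqref{nearth}, together with
$|\gamma\phi_j|^2=2\kappa(|\gamma\zeta_j|^2+o(1))$. The first formula follows from
$\lambda_j'=|\gamma\phi_j|^2$. If two levels had the same $g_j$, the same computation
would show that the scalar product of their eigenfunctions $u$ tends to $+\infty$,
which contradicts orthogonality.
\end{proof}

\section{The quantum Liouville equation}\label{s3}

\subsection{The unitary evolution}

We recall a standard construction in order to record its estimates. Let $g(t)\ge0$ be
a step function. The propagator $U(t,t')$ of $H_{g(t)}$ is then a finite product of
unitary groups. The energy $\mathfrak h_g[\psi]+\tau\|\psi\|^2$ is conserved between
jumps, and a jump $\Delta g$ multiplies it by at most $1+C|\Delta g|$. For two step
functions $g,\tilde g$, the derivative of $\la Uf,\tilde Uf\ra$ is
$i(g-\tilde g)\la\gamma Uf,\gamma\tilde Uf\ra$. Therefore
\begin{equation}\label{stab}
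\|U(t,t')f\|_1\le C\|f\|_1,\qquad
\|(U(t,t')-\tilde U(t,t'))f\|^2\le C\|f\|_1^2\,\Big|\int_{t'}^t|g-\tilde g|\,dr\Big| .
\end{equation}
Here $C$ depends only on bounds for the suprema and the total variations of the
couplings between $t'$ and $t$.

Approximating $g(t)=G(\alpha t)$ by step functions, we obtain a unitary propagator
which satisfies \eqref{stab} and solves the Schr\"odinger equation in $W^{-1,2}(\R)$.
We put $U(t)=U(t,0)$. Suppose that $A(g)$ is $C^1$ in norm and that $[H_g,A(g)]$ is
bounded and norm continuous. The same approximation gives
\begin{equation}\label{heis}
\frac{d}{dt}U(t)^*A(g(t))U(t)=U(t)^*\big(\dot gA'(g)+i[H_g,A(g)]\big)U(t).
\end{equation}
The analogous formula holds for operators which intertwine $H_g$ with a fixed
self-adjoint operator.

\subsection{Time dependent scattering}

\begin{prop}\label{waveop}
For every switching profile and every $\alpha>0$, the operators
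\[
\Omega_-=\slim_{t\to-\infty}U(t)^*e^{-itH_D},\qquad
\Omega_+=\slim_{t\to+\infty}U(t)^*e^{-itH}
\]
exist and are unitary.
\end{prop}

\begin{proof}
Apply \eqref{stab} on $[0,\infty)$ with $\tilde g=0$. For $f\in W^{1,2}(\R)$ it shows
that both $U(t)^*e^{-itH}f$ and $e^{itH}U(t)f$ are Cauchy as $t\to+\infty$. This
settles $\Omega_+$.

For the existence of $\Omega_-$ we follow \cite{CNZ}. The derivative of
$U(t)^*R_{g(t)}R_De^{-itH_D}$ is $U(t)^*(i(R_D-R_g)+\dot gR_g'R_D)e^{-itH_D}$. By
\eqref{krein} it is integrable in norm at $-\infty$. Hence the isometry $\Omega_-$
exists, and
\begin{equation}\label{normconv}
\lim_{t\to-\infty}\big\|\big(U(t)^*e^{-itH_D}-\Omega_-\big)R_D^2\big\|=0 .
\end{equation}

Let $\Omega_-^*f=0$, and put $\psi(t)=U(t)f$ and $r(t)=\la\psi(t),R_{g(t)}\psi(t)\ra$.
The adjoint of \eqref{normconv} gives $R_D^2\psi(t)\to0$. Thus $\psi(t)\wto0$ and
$r(t)\to0$ as $t\to-\infty$. By \eqref{krein}, $g\gamma R_g$ converges in norm to a
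finite rank operator as $g\to\infty$. Therefore
$|\dot r|=|\dot g|\,|\gamma R_g\psi|^2=|\dot g|\,o(g^{-2})$. Since $g$ is monotone near
$-\infty$, it follows that $r=o(1/g)$.

On the other hand, $\mathfrak h_{\tilde g}+\tau\le(\tilde g/g)(\mathfrak h_g+\tau)$ for
$\tilde g\ge g>0$. Applied to the step approximations, this shows that for
$h\in W^{1,2}(\R)$ the energy of $U(t)h$ is $O(g(t))$ as $t\to-\infty$. Hence
\[
|\la h,f\ra|^2\le\|R_{g(t)}^{-1/2}U(t)h\|^2\,r(t)\to0,
\]
and $f=0$.
\end{proof}

We introduce the unitary operators
\begin{equation}\label{Lambda}
\Lambda_t=\Omega_-^*U(t)^*=\slim_{t_0\to-\infty}e^{it_0H_D}U(t_0,t),\qquad
S_\alpha=\Omega_+^*\Omega_- .
\end{equation}
They satisfy $\Lambda_t=\Lambda_{t'}U(t',t)$. As in \cite{CNZ}, the solution of the
Liouville equation is
\[
\gr_\alpha(t)=U(t)\Omega_-\gr_D\Omega_-^*U(t)^*=\Lambda_t^*\gr_D\Lambda_t .
\]
By \eqref{normconv}, $\Lambda_t-e^{itH_D}\to0$ strongly as $t\to-\infty$. Consequently
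$\gr_\alpha(t)\to\gr_D$ strongly, for every steady state.

\subsection{Waves which do not see the well}

We label the waves in a lead by their arrival times. For $w\in L^2(\R)$ put
\[
\cJ w=\cS(\hat w|_{\R_+}),\qquad
\hat w(\lambda)=(2\pi)^{-1/2}\int e^{i\lambda\sigma}w(\sigma)\,d\sigma .
\]
Then $\cJ\cJ^*=1$. We let $\cJ$ act componentwise on $L^2(\R;\C^2)$. The next lemma is
a scale invariant form of Cook's argument.

\begin{lem}\label{cook}
Let $\beta>0$, $t_*\in\R$ and $f=D_\beta\cJ w$, and put
$\nu_w(\sigma)=\|e^{-i\sigma h_0}\cJ w\|_{W^{1,2}(0,2)}$. Suppose that
$[\sigma_1,\sigma_2]$ has positive distance from $\operatorname{supp}w$, and let
$t_k=t_*+\sigma_k/\beta$. Then
\begin{equation}\label{cookest}
\big\|U(t_1,t_2)e^{-i(t_2-t_*)H_D}f-e^{-i(t_1-t_*)H_D}f\big\|
\le C\Big(\nu_w(\sigma_1)+\nu_w(\sigma_2)+\int_{\sigma_1}^{\sigma_2}\nu_w\Big),
\end{equation}
with an absolute constant $C$. For $\sigma\notin\operatorname{supp}w$ we have
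\begin{equation}\label{kernel}
e^{-i\sigma h_0}\cJ w=\int\cK(\sigma-\sigma',\cdot)\,w(\sigma')\,d\sigma'
\quad\text{on }(0,2),
\end{equation}
where $\|\cK(\sigma,\cdot)\|_{W^{1,2}(0,2)}\le C_\delta|\sigma|^{-5/4}$ for
$|\sigma|\ge\delta>0$.
\end{lem}

\begin{proof}
By density we may take $w\in C_0^\infty$. Insert a factor $e^{-\varepsilon\lambda}$ in
the integral defining $\cS$, expand the sine, and let $\varepsilon\searrow0$. This
gives \eqref{kernel} with
\[
\cK(\sigma,y)=\frac1{\pi\sqrt2}\sum_{n\ge0}\frac{(-1)^ny^{2n+1}}{(2n+1)!}\,
\Gamma(n+\tfrac54)\,(i\sigma)^{-n-5/4},
\]
where $\Gamma$ is now Euler's function. The bound on $\cK$ follows.

Choose a smooth function $\chi_0$ with $\chi_0=0$ on $[0,1]$ and $\chi_0=1$ on
$[2,\infty)$. Multiply $e^{-i(t-t_*)H_D}f$ by $\chi_0(\beta^{1/2}d)$. The product
vanishes near $[a,b]$, so every $H_g$ acts on it as $H_D$ does. It solves the
Schr\"odinger equation up to a commutator term of norm at most
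$C\beta\nu_w(\beta(t-t_*))$. Duhamel's formula gives \eqref{cookest}.
\end{proof}

We shall use two consequences.

\smallskip\noindent
(C1) Fix $h\in L^2(\R_+;\C^2)$ and approximate it by $\cJ w$ with $w$ compactly
supported. Letting $\sigma_1\to-\infty$ we find, uniformly in $\alpha,\beta,t_*$,
\[
\lim_{L\to\infty}\big\|\Lambda_{t_*-L/\beta}\,e^{iLH_D/\beta}D_\beta h
-e^{it_*H_D}D_\beta h\big\|=0 .
\]

\smallskip\noindent
(C2) Let $w_\alpha\wto0$, with supports at distance at least $\delta$ from
$[\sigma_1,\sigma_2]$. On such functions the map \eqref{kernel} is Hilbert--Schmidt
into $W^{1,2}(0,2)$. Hence $\nu_{w_\alpha}\to0$ pointwise and boundedly on
$[\sigma_1,\sigma_2]$, and the right-hand side of \eqref{cookest} tends to zero. If the
supports lie in a fixed compact set, this holds uniformly as $\sigma_1\to-\infty$.
Moreover, $e^{-i\sigma H_D/\alpha}D_\alpha\cJ w_\alpha\wto0$ for
$\sigma\in[\sigma_1,\sigma_2]$, because the norm of this vector on
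$\{d\le2\alpha^{-1/2}\}$ tends to zero.

\subsection{Large time behavior}

From now on, \emph{the adiabatic limit at the slow time} $s_0\in(-\infty,+\infty]$
means
\begin{equation}\label{adlim}
\alpha\searrow0,\qquad\alpha t\to s_0,\qquad\text{and we put }\bar g=G(s_0).
\end{equation}

\begin{prop}\label{fixed}
Let $\gr_D$ be any steady state.
\begin{enumerate}
\item[(a)] In the limit \eqref{adlim},
$\gr_\alpha(t)P^{ac}(H_{\bar g})\to W_-(\bar g)\gr_DW_-(\bar g)^*$ strongly. The same
holds, with $\bar g=0$, for fixed $\alpha$ and $t\to+\infty$.
\item[(b)] For fixed $\alpha$ and $t\to+\infty$,
\begin{equation}\label{boundlarge}
\Lambda_t\phi_j=e^{it\lambda_j}S_\alpha^*\phi_j+o(1),\qquad
\gr_\alpha(t)\phi_j=e^{-it(H-\lambda_j)}S_\alpha\gr_DS_\alpha^*\phi_j+o(1).
\end{equation}
The time average of $\gr_\alpha(t)$ converges strongly to \eqref{ness}, where
$r_{jk}(\alpha)=\la S_\alpha^*\phi_j,\gr_DS_\alpha^*\phi_k\ra$.
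\end{enumerate}
\end{prop}

\begin{proof}
Write $W=W_-(\bar g)$ and let $f\in\HH^{ac}(H_D)$. For fixed $L$, \eqref{stab} gives
$U(t-L,t)Wf\to e^{iLH_{\bar g}}Wf$ in either limit. For large $L$ this vector is close
to $e^{iLH_D}f$. By (C1), with $\beta=1$ and $t_*=t$, we obtain
$\Lambda_tWf=e^{itH_D}f+o(1)$. Applying this to $f$ and to $\gr_Df$, we get
\[
\gr_\alpha(t)Wf=\Lambda_t^*e^{itH_D}\gr_Df+o(1)=W\gr_Df+o(1).
\]
This proves (a). Formula \eqref{boundlarge} follows from Proposition \ref{waveop}. The
last assertion then follows from (a) and the mean ergodic theorem.
\end{proof}

\section{The adiabatic limit}\label{s4}

\subsection{Adiabatic invariants}

The following lemma is in the spirit of the adiabatic theorems without a gap of Avron
and Elgart \cite{AE} and Bornemann \cite{Bo}. We shall apply it also to operators of
infinite rank.

\begin{lem}\label{inv}
Let $I\subset\R$ be an interval, and let $A(g)$, $g\in G(I)$, be bounded operators
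which commute with $H_g$ and are $C^1$ in norm. Assume that $A'(g)$ is compact, that
$P_j(g)A'(g)P_j(g)=0$ for every eigenprojection of $H_g$, and that
$\int_I|G'|\,\|A'(G)\|\,ds<\infty$. Then
\[
\lim_{\alpha\searrow0}\ \sup_{\alpha t,\,\alpha t'\in I}
\big\|A(G(\alpha t'))U(t',t)-U(t',t)A(G(\alpha t))\big\|=0 .
\]
\end{lem}

\begin{proof}
Put $B(s)=G'(s)A'(G(s))$ on $I$. For an interval $I'\subset I$, let $B_{I'}$ equal $B$
on $I'$ and zero elsewhere. By \eqref{heis} we must estimate
\[
\alpha\int U(t)^*B_{I'}(\alpha t)U(t)\,dt
=\alpha\int dt\,\frac1L\int_0^LU(t+r)^*B_{I'}(\alpha t+\alpha r)U(t+r)\,dr,
\]
where $L>0$ is arbitrary. Replace $B_{I'}(\alpha t+\alpha r)$ by $B_{I'}(\alpha t)$.
Since translations are continuous in $L^1$, the error tends to zero uniformly in
$I'$. What remains has norm at most
\[
\int_I\Big\|\frac1L\int_0^LU(s/\alpha+r,s/\alpha)^*B(s)\,U(s/\alpha+r,s/\alpha)\,dr
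\Big\|\,ds .
\]
By \eqref{stab}, the unitary operators in this integral converge strongly to
$e^{\pm irH_{G(s)}}$. Since $B(s)$ is compact, the expression converges to
\[
\int_I\Big\|\frac1L\int_0^Le^{irH_{G(s)}}B(s)e^{-irH_{G(s)}}dr\Big\|\,ds .
\]
For a compact operator $B$, the inner average converges in norm to
$\sum_jP_j(g)BP_j(g)$ as $L\to\infty$. This is the mean ergodic theorem in the
Hilbert--Schmidt class, extended by density. Here the sum vanishes, and dominated
convergence finishes the proof.
\end{proof}

The lemma applies to the following families.
\begin{enumerate}
\item[(A1)] $A=P_j$ on any interval on which $\sup G<g_j$. If $j\le K$, we may take
$I=\R$, by Lemma \ref{levels}(a).
\item[(A2)] $A(g)=\Phi(H_g)$ on $I=\R$, where $\Phi$ is smooth, vanishes on
$(-\infty,0]$ and equals $1$ on $[\eta,\infty)$ for some $\eta>0$.
\end{enumerate}
To check (A2), write $\Phi(H_g)=\tilde\Phi(R_g)$ with $\tilde\Phi\in C_0^\infty(\R)$.
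Represent $\tilde\Phi$ as a Fourier integral and use Duhamel's formula and
\eqref{krein}. This shows that $A'(g)$ is compact, with norm $O((1+g)^{-2})$, and that
\[
P_jA'P_j=\tilde\Phi'\big((\lambda_j(g)+\tau)^{-1}\big)P_jR_g'P_j=0 .
\]
It also shows that $\Phi(H_g)-\Phi(H_D)$ is compact and tends to zero in norm as
$g\to\infty$.

\begin{prop}\label{origin}
In the limit \eqref{adlim} the following holds for every switching profile. If
$j\le K$, then $\Lambda_t\phi_j(\bar g)$ equals $e_j+o(1)$ up to a phase. If $j>K$ and
$\bar g<g_j$, then $\Lambda_t\phi_j(\bar g)$ is slow.
\end{prop}

\begin{proof}
For $j\le K$, (A1) gives $(1-P_j(G(\alpha t_0)))U(t_0,t)\phi_j(\bar g)=o(1)$ uniformly
in $t_0$. Let $t_0\to-\infty$ and use Lemma \ref{levels}(a) and \eqref{Lambda}.

In the same way, (A2) gives $\Phi(H_D)\Lambda_t\phi_j(\bar g)=o(1)$ for every
$\eta>0$. If $j>K$, the first part and the unitarity of $\Lambda_t$ show that
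$\Lambda_t\phi_j(\bar g)$ is asymptotically orthogonal to $e_1,\dots,e_K$. Taking
$\eta<\xi_{K+1}$ proves the claim.
\end{proof}

\subsection{Two open leads}

In this subsection $v_a=v_b=0$ and $j>K$. The set $Z_j=\{s:G(s)=g_j\}$ is compact. A
bounded family $f_\alpha\in\HH^{ac}(H_D)$ is said to be \emph{of type $j$} if
$w_\alpha=\cJ^*D_\alpha^*f_\alpha$ satisfies, for every $\delta>0$,
\begin{equation}\label{type}
\|w_\alpha-(c_j\cdot w_\alpha)c_j\|\to0,\qquad
\int_{\operatorname{dist}(s,Z_j)>\delta}|w_\alpha(s)|^2ds\to0 .
\end{equation}
The first condition fixes the combination of leads from which the wave comes. The
second fixes its arrival time.

\begin{lem}\label{crossing}
Let $[s',s'']$, $s'\le s''$, be a component of $Z_j$, and let $s_-<s'$ and $s_+>s''$.
Suppose that $G(s_+)<g_j$ and that $G$ takes no resonant value on
$[s_-,s_+]\setminus[s',s'']$. Then, as $\alpha\searrow0$,
\[
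\Lambda_{s_+/\alpha}\phi_j(G(s_+))
=b_\alpha\Lambda_{s_-/\alpha}\phi_j(G(s_-))+f_\alpha+o(1),
\]
where $|b_\alpha|\le1$ and $f_\alpha$ is of type $j$. The first term on the right is
absent if $G(s_-)>g_j$.
\end{lem}

\begin{proof}
Put $\psi(s)=U(s/\alpha,s_+/\alpha)\phi_j(G(s_+))$ and
$\psi^c(s)=P^{ac}(H_{G(s)})\psi(s)$.

\smallskip\noindent\emph{Step 1: the energy.}
For fixed $s\in(s'',s_+]$, (A1) shows that $\psi(s)=\phi_j(G(s))+o(1)$ up to a phase.
On $[s_-,s_+]$ the levels with index greater than $j$ do not exist, and (A1) applies to
those with smaller index. Hence, for fixed $s\in[s_-,s')$,
\begin{equation}\label{split}
\psi(s)=b_\alpha(s)\phi_j(G(s))+\psi^c(s)+o(1),
\end{equation}
where the first term is absent if $G(s)>g_j$. By (A2), $\Phi(H_{G(s)})\psi^c(s)\to0$
for every $\eta$. Since $0$ is not an eigenvalue of $H_{G(s)}$, this implies
$\psi^c(s)\wto0$. As $\Phi(H_{G(s)})-\Phi(H_D)$ is compact, $\psi^c(s)$ is slow. Define
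the slow family
\[
f_\alpha=e^{is_-H_D/\alpha}P^{ac}(H_D)\psi^c(s_-).
\]

\smallskip\noindent\emph{Step 2: almost conserved observables.}
Let $u(\cdot\,;\lambda,g)$ be real solutions of $H_gu=\lambda u$ which depend smoothly
on small $\lambda$ and on $g$ in a compact interval. On the lead $p$ write
\[
u=\omega_p^{-1/2}\big(A_p\lambda^{-1/2}\sin(\sqrt\lambda\,d)
+B_p\cos(\sqrt\lambda\,d)\big).
\]
The vectors $A,B\in\R^2$ are smooth in $(\lambda,g)$. For $\varphi\in L^2(0,\eta)$ put
\[
T(g)\varphi=\pi^{-1/2}\int_0^\eta\lambda^{1/4}u(\cdot\,;\lambda,g)\varphi(\lambda)\,
d\lambda .
\]
On the leads, $T\varphi=D_1(\cS(A\varphi)+\cC(\sqrt\lambda B\varphi))$. On the well,
$T\varphi$ and its $g$-derivative are $O(\eta^{3/4}\|\varphi\|)$. Therefore
\begin{equation}\label{Tapprox}
\|T(g)-\Sigma A(0,g)\|+\|T'(g)-\Sigma\,\partial_gA(0,g)\|\le C\sqrt\eta .
\end{equation}
We have $H_gT(g)=T(g)\lambda$. Hence $T(g)^*$ annihilates the bound states, and
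\begin{equation}\label{Tcons}
\Big\|\frac{d}{ds}\,e^{is\lambda/\alpha}\,T(G(s))^*\psi(s)\Big\|
\le|G'(s)|\,\|T'(G(s))\| .
\end{equation}

Fix $s\in[s_-,s')$. The values of $G$ on $[s_-,s]$ are not resonant. For these values
the linear map $u\mapsto A$ is invertible at $\lambda=0$, and hence for small
$\lambda$. We can thus choose $u$ so that $A$ is any prescribed constant vector. Then
$\|T'\|\le C\sqrt\eta$. Integrate \eqref{Tcons}, use \eqref{Tapprox} and Step 1, and
let first $\alpha$ and then $\eta$ tend to zero. We obtain
\begin{equation}\label{free}
\psi^c(s)=e^{-isH_D/\alpha}f_\alpha+o(1),\qquad s_-\le s<s'.
\end{equation}

Next choose $u$ by prescribing $(A_b,B_b)=(1,0)$, and put $A_0=A(0,g_j)\ne0$. The
Wronskian of $u(\cdot\,;0,g_j)$ and $\zeta_j$ has the same value on both leads, which
means that $A_0\cdot c_j=0$. Integrate \eqref{Tcons} over $[s'-\delta,s''+\delta]$. At
the right endpoint $T^*\psi=o(1)$, by Step 1. Hence \eqref{Tapprox} and \eqref{free}
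give
\[
\limsup_{\alpha\searrow0}\big\|A(0,G(s'-\delta))\cdot\Sigma^*f_\alpha\big\|
\le C\int_{s'-\delta}^{s''+\delta}|G'|\,ds+C\sqrt\eta .
\]
Letting $\eta,\delta\to0$, we find $A_0\cdot\Sigma^*f_\alpha\to0$. This is the first
condition in \eqref{type}.

\smallskip\noindent\emph{Step 3: no mass at energies of order $\alpha$.}
We claim that $D_\alpha^*f_\alpha\wto0$. For $h\in C_0^\infty((0,\infty);\C^2)$, the
function $\ell_\alpha(s)=\la D_\alpha h,\psi(s)\ra$ has Lipschitz constant at most
$\|h''\|$. Since $D_\alpha h\wto0$, Step 1 gives $\ell_\alpha(s)\to0$ for $s>s''$. It
follows that $D_\alpha^*\psi(s'')\wto0$.

If $s'<s''$, the Hamiltonian equals $H_{g_j}$ on $[s',s'']$. Let $T_1$ be the operator
$T(g_j)$ for $(A_b,B_b)=(1,0)$, and let $T_2$ be the one for $(A_b,B_b)=(0,c_{j,b})$.
In the second case $A=O(\lambda)$ and $B=c_j+O(\lambda)$. For a continuous $\varphi$
with compact support in $(0,\infty)$, put
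$\varphi_\alpha=\alpha^{-1/2}\varphi(\cdot/\alpha)$. Then
\[
T_1\varphi_\alpha=D_\alpha(A_0\,\cS\varphi)+o(1),\qquad
T_2(\lambda^{-1/2}\varphi_\alpha)=D_\alpha(c_j\,\cC\varphi)+o(1).
\]
On the left-hand sides, $e^{-i\sigma H_{g_j}/\alpha}$ only replaces $\varphi$ by
$e^{-i\sigma\lambda}\varphi$. The functions $A_0\cS\varphi$ and $c_j\cC\varphi$ span a
dense subspace. Hence $D_\alpha^*\psi(s')\wto0$ as well.

For $s<s'$ we now have $|\ell_\alpha(s)|\le\|h''\|(s'-s)+o(1)$. By \eqref{split} and
\eqref{free}, every weak limit point $f$ of $D_\alpha^*f_\alpha$ satisfies
$|\la h,e^{-ish_0}f\ra|\le\|h''\|(s'-s)$. Letting $s\nearrow s'$ gives $f=0$.

\smallskip\noindent\emph{Step 4: the arrival time.}
By Step 3, $w_\alpha=\cJ^*D_\alpha^*f_\alpha\wto0$. Fix $\delta>0$ with
$s_-<s'-2\delta$ and $s''+\delta<s_+$. Let $w_\alpha^{\rm out}$ be the restriction of
$w_\alpha$ to the complement of $[s'-2\delta,s''+2\delta]$, and put
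\[
h_\alpha(s)=e^{-isH_D/\alpha}D_\alpha\cJ w_\alpha^{\rm out}.
\]
We apply Lemma \ref{cook} and (C2), with $\beta=\alpha$ and $t_*=0$, on
$[s'-\delta,s''+\delta]$. They show that $h_\alpha(s)\wto0$ on this interval, and that
\[
\la h_\alpha(s'-\delta),\psi(s'-\delta)\ra
=\la h_\alpha(s''+\delta),\psi(s''+\delta)\ra+o(1).
\]
The right-hand side tends to zero, by Step 1. By \eqref{split} and \eqref{free}, the
left-hand side equals
\[
\la D_\alpha\cJ w_\alpha^{\rm out},f_\alpha\ra+o(1)=\|w_\alpha^{\rm out}\|^2+o(1).
\]
This proves the second condition in \eqref{type}.

\smallskip\noindent\emph{Step 5: the remote past.}
We now know that $f_\alpha=D_\alpha\cJ(w_\alpha-w_\alpha^{\rm out})+o(1)$. By (C2) on
$(-\infty,s_-]$,
\[
\Lambda_{s_-/\alpha}e^{-is_-H_D/\alpha}f_\alpha=f_\alpha+o(1).
\]
It remains to apply $\Lambda_{s_-/\alpha}$ to \eqref{split} at $s=s_-$.
\end{proof}

\begin{prop}\label{twoleads}
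Let $v_a=0$, $j>K$ and $\bar g<g_j$, and let $Z_j$ have finitely many components. In the
limit \eqref{adlim}, $\Lambda_t\phi_j(\bar g)$ is a family of type $j$, up to $o(1)$.
\end{prop}

\begin{proof}
Going backwards from $s_0$, use (A1) until just before the first component of $Z_j$ is
reached. Then apply Lemma \ref{crossing}; this is possible because there are only
finitely many resonant values. If a bound state term remains, repeat the procedure
with it. Since $G(-\infty)=\infty$, no such term remains after finitely many steps.
Finally, \eqref{type} is preserved by finite linear combinations with bounded
coefficients.
\end{proof}

\subsection{The main result}

\begin{thm}\label{main}
Let $G$ be a switching profile, and let $\gr_D$ be a steady state with threshold value
$\gr_0$. Assume one of the following conditions.
\begin{enumerate}
\item[(i)] $\gr_0$ is a multiple of the identity. This is automatic if $v_a>v_b$.
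\item[(ii)] For each $j>K$, the set $\{G=g_j\}$ has finitely many components. This is
automatic if $G$ is monotone or real analytic.
\end{enumerate}
Put $n_j=\la e_j,\gr_De_j\ra$ for $j\le K$, and $n_j=\la c_j,\gr_0c_j\ra$ for $j>K$.
Define
\[
\gr^{\rm ad}(g)=W_-(g)\gr_DW_-(g)^*+\sum_{j:\,g<g_j}n_jP_j(g).
\]
Then, for every $s_0\in(-\infty,+\infty]$,
\begin{equation}\label{mainlim}
\gr_\alpha(t)\longrightarrow\gr^{\rm ad}(G(s_0))\qquad
\text{as }\alpha\searrow0,\ \alpha t\to s_0,
\end{equation}
in the weak operator topology. The convergence is strong on $\HH^{ac}(H_{G(s_0)})$, and
on all of $\HH$ in case (i). Moreover,
\begin{equation}\label{mainlim2}
\lim_{\alpha\searrow0}r_{jk}(\alpha)=n_j\delta_{jk},\qquad
\lim_{\alpha\searrow0}\|\gr_\alpha-\gr^{\rm ad}(0)\|=0 .
\end{equation}
\end{thm}

\begin{proof}
Proposition \ref{fixed}(a) covers $\HH^{ac}(H_{\bar g})$. Put
$f_j=\Lambda_t\phi_j(\bar g)$. If $j\le K$, or if (i) holds, Proposition \ref{origin}
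gives $\gr_Df_j=n_jf_j+o(1)$. Applying $\Lambda_t^*$, we get
$\gr_\alpha(t)\phi_j(\bar g)\to n_j\phi_j(\bar g)$ in norm.

Since $\gr_\alpha(t)$ is self-adjoint, it only remains to compute the matrix elements
with $j,k>K$ when $v_a=0$ and (ii) holds. Put $w_j=\cJ^*D_\alpha^*f_j$. The $f_j$ are
slow, and $\cJ^*D_\alpha^*$ is isometric on $\HH^{ac}(H_D)$. Hence
\[
\la\phi_j(\bar g),\gr_\alpha(t)\phi_k(\bar g)\ra=\la f_j,\gr_Df_k\ra
=\int_\R\la w_j(s),\gr_0w_k(s)\ra\,ds+o(1).
\]
We use Proposition \ref{twoleads}. For $j=k$, the first condition in \eqref{type} gives
the limit $\la c_j,\gr_0c_j\ra$. For $j\ne k$, the compact sets $Z_j$ and $Z_k$ are
disjoint because $g_j\ne g_k$, so the second condition gives the limit $0$. This proves
\eqref{mainlim}.

Finally, choose $t=t(\alpha)$ so large that $\alpha t\to\infty$ and the errors in
\eqref{boundlarge} tend to zero with $\alpha$. Then \eqref{mainlim2} follows from
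\eqref{mainlim} and \eqref{ness}.
\end{proof}

\begin{rem}
For the state \eqref{thermal}, the numbers $n_j$ are those of \eqref{occ}. Weak
convergence in \eqref{mainlim} cannot be improved in general. Indeed, in case (ii) the
proof gives $\|\gr_\alpha(t)\phi_j(\bar g)\|\to|\gr_0c_j|$ for $j>K$. This limit exceeds
$n_j$ unless $c_j$ is an eigenvector of $\gr_0$.
\end{rem}

\section{The energy distribution of the captured electrons}\label{s5}

We start with two technical results. The first solves the usual commutator equation of
adiabatic theory \cite{ASY}, with bounds which remain useful near the threshold.

\begin{lem}\label{comm}
Let $j>K$. For $g<g_j$ close to $g_j$ there is a smooth family of bounded operators
$X(g)$ such that
\[
i[H_g,X(g)]=P_j'(g),\qquad\|X(g)\|\le C(g_j-g)^{-3},\qquad
\|X'(g)\|\le C(g_j-g)^{-4}.
\]
\end{lem}

\begin{proof}
We first show that, uniformly for bounded $g$ and all $\mu>0$,
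\begin{equation}\label{trace}
\|\gamma E_{H_g}([-\mu^2,\mu^2])\|^2\le C\mu .
\end{equation}
Let $f$ be a unit vector in this spectral subspace. For $\mu\ge1$ use
$|\gamma f|^2\le C\|f\|\,\|f\|_1$. For $\mu\le1$ we have
$\|f''\|_{L^2(b,\infty)}\le C\mu^2$, so $|f(b)|^2+|f'(b+)|^2\le C\mu$ by interpolation.
Since $\|H_gf\|\le\mu^2$, integrating the differential equation from $b$ to $a$ gives
$|f(a)|^2\le C\mu$. This proves \eqref{trace}.

Fix $g$ and put $\kappa^2=-\lambda_j(g)$, so that $\kappa\asymp g_j-g$. Let $z$ lie on
the circle $|z+\kappa^2|=\kappa^2/2$. The critical couplings are distinct, so the other
eigenvalues of $H_g$ stay away from zero. Hence
$|\lambda-z|\ge C^{-1}(|\lambda|+\kappa^2)$ on the spectrum of $H_g$. A dyadic
decomposition and \eqref{trace} give $\|\gamma|H_g-z|^{-1/2}\|^2\le C/\kappa$.

By Krein's formula, $R(z)=(H_{\tilde g}-z)^{-1}$ is therefore analytic in a complex disc
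$|\tilde g-g|\le\kappa/C$, with norm at most $C\kappa^{-2}$. Its Riesz integral
$P_j(\tilde g)$ is bounded in this disc, so $\|P_j'\|\le C/\kappa$ in the disc of half
the radius. Put
\[
X=\frac1{2\pi}\oint R(z)\,[P_j',P_j]\,R(z)\,dz .
\]
Then $i[H_g,X]=[[P_j',P_j],P_j]=P_j'$, and $\|X\|\le C\kappa^{-3}$ in the smaller disc.
Cauchy's estimate gives the bound on $X'$.
\end{proof}

The second result describes the solution of Demkov's model \cite{Dem}; we include a
proof. Put
\[
\Theta(\lambda)=\sqrt2\,\lambda^{1/4}e^{-\frac23\lambda^{3/2}},\qquad
\int_0^\infty\Theta(\lambda)^2d\lambda=1 .
\]

\begin{lem}\label{model}
There is a smooth function $F(y,\sigma)$, $y\ge0$, $\sigma\in\R$, such that
\[
i\partial_\sigma F=-\partial_y^2F,\qquad \partial_yF(0,\sigma)=-\sigma F(0,\sigma).
\]
All its derivatives decay exponentially in $y$, locally uniformly in $\sigma$. In
$L^2(\R_+)$ it has norm one and satisfies
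\[
F(\cdot,\sigma)=\begin{cases}
-i\,e^{-i\sigma h_0}\cS\Theta+o(1),&\sigma\to-\infty,\\
e^{i(\sigma^3/3-\pi/4)}\sqrt{2\sigma}\,e^{-\sigma y}+o(1),&\sigma\to+\infty.
\end{cases}
\]
\end{lem}

\begin{proof}
Define
\[
F(y,\sigma)=\sqrt{2/\pi}\int k\,e^{-ik^2\sigma-iky-\frac23k^3}\,dk
\]
along a contour from $\infty e^{-2\pi i/3}$ to $+\infty$. The contour can be moved into
$\operatorname{Im}k\le-1$, which gives the decay. The equation is evident. At $y=0$, the
integrand of $\partial_yF+\sigma F$ is a multiple of
$\partial_ke^{-ik^2\sigma-2k^3/3}$, which gives the boundary condition. Hence
$\|F(\cdot,\sigma)\|$ is constant.

Now take the contour through $0$, along two rays. As $\sigma\to-\infty$, the ray
$\arg k=-2\pi/3$ contributes a function of norm at most
\[
C\int_0^\infty r^{1/2}e^{-\sqrt3\,r^2|\sigma|/2}\,dr\to0 .
\]
On the ray $k>0$ write $e^{-iky}=-2i\sin ky+e^{iky}$. The first term gives
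$-ie^{-i\sigma h_0}\cS\Theta$. The second gives a free wave with positive momenta, whose
norm on $\R_+$ tends to zero as $\sigma\to-\infty$. This proves the first asymptotic
formula, and $\|F\|=1$.

For $y>0$ we may rotate the first ray onto the negative imaginary axis. The integral
over $k>0$ is bounded. For fixed $z>0$ and $\sigma\to+\infty$, we thus have
\[
F(z/\sigma,\sigma)=\sqrt{2/\pi}\,\sigma^2\int_0^\infty
r\,e^{-rz}e^{i\sigma^3(r^2-\frac23r^3)}\,dr+O(1).
\]
By stationary phase at $r=1$, this equals
$e^{i(\sigma^3/3-\pi/4)}\sqrt{2\sigma}\,e^{-z}+O(1)$; the endpoint $r=0$ contributes
$O(\sigma^{-1})$. After division by $\sqrt\sigma$ and by the phase, we have pointwise
convergence of unit vectors of $L^2(dz)$ to a unit vector. This implies convergence in
norm.
\end{proof}

\begin{thm}\label{law}
Let $j>K$ and $\bar g<g_j$, and let $s_j$ be the largest $s<s_0$ with $G(s)=g_j$.
Assume that $G$ is $C^2$ near $s_j$ and that $G'(s_j)\ne0$. Put
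\[
\epsilon_j=\big(\alpha\,|G'(s_j)|\,|\gamma\zeta_j|^2\big)^{1/3}.
\]
Then in the limit \eqref{adlim}, up to a phase,
\begin{equation}\label{lawformula}
\Lambda_t\phi_j(\bar g)=\Sigma\Big(e^{is_j\lambda/\alpha}\,
\epsilon_j^{-1}\Theta(\lambda/\epsilon_j^2)\,c_j\Big)+o(1).
\end{equation}
For $s_0=+\infty$, the same formula holds for $S_\alpha^*\phi_j$ as $\alpha\searrow0$.
\end{thm}

\begin{proof}
Write $\epsilon,\zeta,c$ for $\epsilon_j,\zeta_j,c_j$. Put $t_*=s_j/\alpha$ and
$t_\pm=t_*\pm L\epsilon^{-2}$. We let $\alpha\searrow0$ first and $L\to\infty$
afterwards.

\smallskip\noindent\emph{Step 1: from $t$ to $t_+$.}
Fix a small $\delta>0$. By (A1) we can replace the initial time $t$ by
$(s_j+\delta)/\alpha$. For $\alpha t_+\le s\le s_j+\delta$ we have
$g_j-G(s)\asymp s-s_j$. By \eqref{heis} and Lemma \ref{comm},
\[
\frac{d}{dt}\,U^*\big(P_j-\alpha G'X\big)U=-\alpha^2\,U^*\big(G''X+(G')^2X'\big)U .
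\]
Therefore $U^*P_jU$ varies on this interval by at most
$C\alpha(\alpha t_+-s_j)^{-3}\le CL^{-3}$. At the time $t_+$, \eqref{nearth} gives
$\kappa/\epsilon\to L$. Hence, up to a phase,
\begin{equation}\label{plus}
U(t_+,t)\phi_j(\bar g)=D_{\epsilon^2}\big(c\sqrt{2L}\,e^{-Ly}\big)+O(L^{-3})+o(1).
\end{equation}

\smallskip\noindent\emph{Step 2: from $t_+$ to $t_-$.}
For $t'\in[t_-,t_+]$ put $\sigma=\epsilon^2(t'-t_*)$. Since $G'(s_j)<0$, we have
\[
G(\alpha t')-g_j=-\nu\epsilon\sigma+O(\epsilon^2),\qquad\nu=|\gamma\zeta|^{-2}.
\]
In this step the constants may depend on $L$. Let
\[
q_p=(\nu-\omega_p)\zeta(p)\ \text{ if $p$ is open},\qquad
q_p=\nu\zeta(p)\ \text{ otherwise}.
\]
By \eqref{cvec}, $\sum_pq_p\zeta(p)=0$. Let $\tilde\zeta$ be the solution of
$H_{g_j}\tilde\zeta=q_a\delta_a+q_b\delta_b$ which vanishes on the right lead. Its
Wronskian with $\zeta$ on the left lead is $\pm\sum_pq_p\zeta(p)=0$. So $\tilde\zeta$ is
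a multiple of $\zeta$ there. Choose $\vartheta\in C_0^\infty(\R)$ equal to $1$ near $0$,
and define
\[
\Psi(t')=\epsilon^{1/2}\zeta\,F(\epsilon d_0,\sigma)
+\epsilon^{3/2}\sigma F(0,\sigma)\,\tilde\zeta\,\vartheta(\epsilon d_0).
\]
Then $\|\Psi\|_1=O(1)$ and $\Psi(t')=D_{\epsilon^2}(cF(\cdot,\sigma))+O(\epsilon^{1/2})$.

Apply $H_{G(\alpha t')}-i\partial_{t'}$ to $\Psi$. The first term solves the equation
exactly inside the open leads. On $\{d_0=0\}$ its time derivative has norm
$O(\epsilon^{5/2})$. At the point $p$ it produces $\delta_p$ with the coefficient
\[
\epsilon^{1/2}\zeta(p)\big((G-g_j)F(0,\sigma)
-1_{\{p\text{ open}\}}\,\omega_p\epsilon\,\partial_yF(0,\sigma)\big)
=-\epsilon^{3/2}\sigma F(0,\sigma)q_p+O(\epsilon^{5/2}).
\]
The second term of $\Psi$ cancels the leading part of this coefficient. Its remaining
errors are $O(\epsilon^{5/2})$ from the factor $G-g_j$, and $O(\epsilon^3)$ in $L^2$
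from the cut-off and the time derivative. Altogether,
\[
\|(H_{G(\alpha t')}-i\partial_{t'})\Psi\|_{-1}=O(\epsilon^{5/2}).
\]
The exact solution $\psi(t')=U(t',t_+)\Psi(t_+)$ is bounded in $W^{1,2}(\R)$, by
\eqref{stab}. Hence $\la\psi,\Psi\ra$ varies by $O(\epsilon^{1/2})$ on $[t_-,t_+]$.
Both vectors have norm $1+o(1)$, so
\begin{equation}\label{middle}
U(t_-,t_+)D_{\epsilon^2}(cF(\cdot,L))=D_{\epsilon^2}(cF(\cdot,-L))+o(1).
\end{equation}

\smallskip\noindent\emph{Step 3: from $t_-$ to $-\infty$.}
Combine \eqref{plus}, \eqref{middle} and Lemma \ref{model}. Up to a phase and an error
which vanishes in our double limit,
\[
U(t_-,t)\phi_j(\bar g)=e^{iLH_D/\epsilon^2}D_{\epsilon^2}(c\,\cS\Theta).
\]
Apply $\Lambda_{t_-}$ and use (C1) with $\beta=\epsilon^2$. The result is
$e^{it_*H_D}D_{\epsilon^2}(c\,\cS\Theta)$, which is the vector in \eqref{lawformula}.
The last assertion follows from \eqref{boundlarge}, by choosing $t(\alpha)$ large.
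\end{proof}

For $G(s)=e^{-s}$ the hypotheses always hold, with $s_j=-\ln g_j$ and $|G'(s_j)|=g_j$.
Thus for $j,k>K$ and \emph{every} steady state we have
\begin{equation}\label{rjk}
|r_{jk}(\alpha)|=\Big|\int_0^\infty\la c_j,\tilde\gr(\lambda)c_k\ra\,
e^{i(s_k-s_j)\lambda/\alpha}\,
\frac{\Theta(\lambda/\epsilon_j^2)\Theta(\lambda/\epsilon_k^2)}{\epsilon_j\epsilon_k}
\,d\lambda\Big|+o(1)\|\gr_D\| ,
\end{equation}
where $o(1)$ does not depend on $\gr_D$. In particular,
\[
r_{jj}(\alpha)=\int_0^\infty\la c_j,\tilde\gr(\epsilon_j^2\lambda)c_j\ra\;
2\sqrt\lambda\,e^{-\frac43\lambda^{3/2}}\,d\lambda+o(1)\|\gr_D\| .
\]

\section{The current carried by the bound states}\label{s6}

As in Section 4 of \cite{CNZ}, let $0\le\chi\le1$ be a smooth function which vanishes
outside the interior of one lead and equals $1$ far out on that lead. Then
$\chi\phi_j$ lies in the domain of $H$. The operator $P^d(H)[H,\chi]$ extends to one of
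finite rank, and
\[
\mathfrak I_\alpha(t):=\Tr\{\gr_\alpha(t)P^d(H)[H,\chi]\}
=\sum_j\la(\lambda_j-H)\chi\phi_j,\gr_\alpha(t)\phi_j\ra .
\]

\begin{thm}\label{current}
\begin{enumerate}
\item[(a)] Under the hypotheses of Theorem \ref{main}, $\mathfrak I_\alpha(t)\to0$ as
$\alpha\searrow0$ and $\alpha t\to\infty$. In particular, \eqref{conj} holds for
$G(s)=e^{-s}$, every potential and every thermal state \eqref{thermal}.
\item[(b)] If $N\le K+1$, then \eqref{conj} holds for every steady state and every
switching profile.
\item[(c)] Let $G(s)=e^{-s}$. There are a potential with $N=K+2$ and a steady state
$\gr_D=0\oplus0\oplus f(H_b)$, with $0\le f\le1$ and $f$ compactly supported, for which
\eqref{conj} is false.
\end{enumerate}
\end{thm}

\begin{proof}
(a) By \eqref{mainlim}, $\mathfrak I_\alpha(t)$ tends to
$\sum_jn_j\la(\lambda_j-H)\chi\phi_j,\phi_j\ra=0$.

(b) Fix $\alpha$ and let $t\to\infty$. The absolutely continuous component of the second
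vector in \eqref{boundlarge} tends weakly to zero. Therefore
\begin{equation}\label{osc}
\mathfrak I_\alpha(t)=\sum_{j\ne k}(\lambda_j-\lambda_k)\la\chi\phi_j,\phi_k\ra\,
r_{kj}(\alpha)\,e^{it(\lambda_j-\lambda_k)}+o(1).
\end{equation}
If $N\le K+1$, one of the indices in each term is at most $K$. By Proposition
\ref{origin} and \eqref{boundlarge}, the corresponding vector $S_\alpha^*\phi_j$ is
asymptotically an eigenvector of $\gr_D$. Since
$S_\alpha^*\phi_j\perp S_\alpha^*\phi_k$, we get $r_{kj}(\alpha)\to0$.

(c) Take $M=1/2$, $v_a=v_b=0$ and $(a,b)=(0,3)$. Let $V=-4$ on $(0,1)\cup(2,3)$, and let
$V$ be a constant $v_1$ on $(1,2)$. As $v_1\to\infty$, $\xi_1$ tends to $\pi^2-4>0$. So
$K=0$ for large $v_1$. Consider the function equal to $e^{\mu x}$ for $x<0$, to
$\cos(\pi x/2)$ on $[0,1]$, and to zero for $x>1$. Its energy is
$(\mu+\pi^2/4-4)/2$, which is negative for small $\mu>0$. The same holds for its mirror
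image about $x=3/2$, and the two supports are disjoint. Hence $N=2$.

The functions $\phi_1,\phi_2$ have no zeros on the leads, so
$\la\chi\phi_1,\phi_2\ra\ne0$. By \eqref{osc},
\[
\limsup_{t\to\infty}|\mathfrak I_\alpha(t)|
=2\,|\lambda_1-\lambda_2|\,|\la\chi\phi_1,\phi_2\ra|\,|r_{12}(\alpha)| .
\]
Choose $\alpha_n\searrow0$ so fast that the intervals
$I_n=[\alpha_n^{2/3}/n,\,n\alpha_n^{2/3}]$ are disjoint and contained in $(0,1]$. Put
\[
f(\lambda)=\cos^2\frac{(s_2-s_1)\lambda}{2\alpha_n}\quad\text{on }I_n,\qquad
f=0\quad\text{elsewhere}.
\]
Write $\epsilon_j=\alpha^{1/3}\hat\epsilon_j$, and substitute
$\lambda=\alpha_n^{2/3}\mu$ in \eqref{rjk} with $\alpha=\alpha_n$. The complement of
$I_n$ contributes $o(1)$. On $I_n$, the product
$f(\lambda)e^{i(s_2-s_1)\lambda/\alpha_n}$ is $1/4$ plus two exponentials in $\mu$.
Their frequencies tend to infinity, because $s_1\ne s_2$. By the Riemann--Lebesgue
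lemma,
\[
\lim_{n\to\infty}|r_{12}(\alpha_n)|
=\frac{|c_{1,b}\,c_{2,b}|}{4\hat\epsilon_1\hat\epsilon_2}
\int_0^\infty\Theta(\mu/\hat\epsilon_1^2)\,\Theta(\mu/\hat\epsilon_2^2)\,d\mu>0 .
\]
Thus \eqref{conj} fails.
\end{proof}

The state in (c) vanishes on the well and has bounded energy, and each of its three
components is a function of the corresponding Hamiltonian. It therefore satisfies all
the hypotheses of the main theorem of \cite{CNZ}.

\begin{thebibliography}{99}

\bibitem{AE} J.~E. Avron, A. Elgart, Adiabatic theorem without a gap condition,
\emph{Commun. Math. Phys.} \textbf{203} (1999), 445--463.

\bibitem{ASY} J.~E. Avron, R. Seiler, L.~G. Yaffe, Adiabatic theorems and applications
to the quantum Hall effect, \emph{Commun. Math. Phys.} \textbf{110} (1987), 33--49.

\bibitem{Az} S. Azizi, Universal threshold memory in bound-state recapture,
arXiv:2611.01056.

\bibitem{Bo} F. Bornemann, \emph{Homogenization in Time of Singularly Perturbed
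Mechanical Systems}, Lecture Notes in Math. 1687, Springer, 1998.

\bibitem{CDP} H.~D. Cornean, P. Duclos, R. Purice, Adiabatic non-equilibrium steady
states in the partition free approach, arXiv:1006.4272.

\bibitem{CJKN} H.~D. Cornean, A. Jensen, H.~K. Kn\"orr, G. Nenciu, On the adiabatic
theorem when eigenvalues dive into the continuum, arXiv:1612.02354.

\bibitem{CJN} H.~D. Cornean, A. Jensen, G. Nenciu, Memory effects in non-interacting
mesoscopic transport, \emph{Ann. Henri Poincar\'e} \textbf{15} (2014), 1919--1943.

\bibitem{CNZ} H.~D. Cornean, H. Neidhardt, V.~A. Zagrebnov, The effect of time-dependent
coupling on non-equilibrium steady states, \emph{Ann. Henri Poincar\'e} \textbf{10}
(2009), 61--93. We refer to the arXiv preprint of August 2007.

\bibitem{Dem} Yu.~N. Demkov, Detachment of electrons in slow collisions between negative
ions and atoms, \emph{Sov. Phys. JETP} \textbf{19} (1964), 762.

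\bibitem{DO} Yu.~N. Demkov, V.~N. Ostrovskii, \emph{Zero-Range Potentials and Their
Applications in Atomic Physics}, Plenum, New York, 1988.

\bibitem{Fed} A.~A. Fedotov, Adiabatic evolution generated by a one-dimensional
Schr\"odinger operator with decreasing number of eigenvalues, \emph{Math. Notes}
\textbf{116} (2024), no.~4; arXiv:1609.09473.

\bibitem{KSKG} E. Khosravi, G. Stefanucci, S. Kurth, E.~K.~U. Gross, Bound states in
time-dependent quantum transport: oscillations and memory effects in current and
density, \emph{Phys. Chem. Chem. Phys.} \textbf{11} (2009), 4535--4538.

\bibitem{PD} P. Pickl, D. D\"urr, On adiabatic pair creation, \emph{Commun. Math. Phys.}
\textbf{282} (2008), 161--198.

\bibitem{SF} V.~A. Sergeev, A.~A. Fedotov, On the delocalization of a quantum particle
under the adiabatic evolution generated by a one-dimensional Schr\"odinger operator,
\emph{Mat. Zametki} \textbf{112} (2022), 752--769.

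\bibitem{SP} D. Sokolovski, M. Pons, Adiabaticity in a time-dependent trap: the passage
near a continuum threshold, \emph{Phys. Rev. A} \textbf{92} (2015), 042121.

\bibitem{Y} D.~R. Yafaev, \emph{Mathematical Scattering Theory: General Theory}, Amer.
Math. Soc., Providence, 1992.

\end{thebibliography}

\end{document}
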